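\documentclass[leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hyp}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\def\R{{\mathbf R}}
\def\N{{\mathbf N}}
\def\Sch{{\mathcal S}}
\def\T{{\mathcal T}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\d{{\partial}}
\def\eps{\varepsilon}
\def\si{{\sigma}}
\newcommand{\jp}[1]{\langle #1\rangle}

\numberwithin{equation}{section}

\begin{document}

\title[Nonlinear coherent states by energy estimates]{Nonlinear coherent
states and Ehrenfest time: a proof by energy estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carles and Fermanian-Kammerer proved that a semi-classical wave packet of
critical size, evolving under the nonlinear Schr\"odinger equation, stays
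close to a wave packet whose envelope solves a nonlinear equation. We give a
short proof of this result. One energy argument, valid in every dimension,
bounds the error in terms of the $L^\infty$ norm of the envelope. Their large
time theorems follow: the approximation holds up to times of order
$\log\log\frac1\eps$ if the envelope grows at most exponentially, and up to
the Ehrenfest time in the one-dimensional cubic case. The same argument gives
their large time superposition theorem, with a better rate and with no
condition on the energies of the two packets.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

We study the limit $\eps\to0$ in the equation
\begin{equation}\label{eq:NLS}
 i\eps\d_t\psi^\eps+\frac{\eps^2}{2}\Delta\psi^\eps
 =V(x)\psi^\eps+\eps^{1+d\si/2}F(\psi^\eps),\qquad
 F(z)=\lambda|z|^{2\si}z,
\end{equation}
where $t\ge0$, $x\in\R^d$, $d\ge1$, $\lambda\in\R$, and $\si\ge1$ is an
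integer. The initial datum is a coherent state,
\begin{equation}\label{eq:data}
 \psi^\eps(0,x)=\eps^{-d/4}a\Big(\frac{x-x_0}{\sqrt\eps}\Big)
 e^{i\xi_0\cdot(x-x_0)/\eps},\qquad a\in\Sch(\R^d),\quad x_0,\xi_0\in\R^d.
\end{equation}

\begin{hyp}\label{hyp:V}
$V\in C^\infty(\R^d;\R)$, and each derivative of $V$ of order at least two
is bounded.
\end{hyp}

Carles and Fermanian-Kammerer \cite{CF} identified the power of $\eps$ in
front of $F$ as the critical one, and described $\psi^\eps$ on time intervals
whose length goes to infinity as $\eps\to0$. The purpose of this paper is to
give a simpler proof of their three theorems, Theorems~1.12, 1.13 and~1.15 of
\cite{CF} (numbered as in the preprint of December 2009).

\subsection{The linear part}

We use the change of unknown function of the linear theory \cite{H80,CR97},
in the form given in \cite{CF}. Define the classical trajectory and its
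action by
\[
 \dot x=\xi,\quad \dot\xi=-\nabla V(x),\quad \dot S=\tfrac12|\xi|^2-V(x)
 \quad;\quad (x,\xi,S)(0)=(x_0,\xi_0,0).
\]
Since $\nabla V$ is Lipschitz, they exist for all time, and
$|x(t)|+|\xi(t)|$ grows at most exponentially. Introduce the unitary operator
\[
 \T(t)f(x)=\eps^{-d/4}f\Big(\frac{x-x(t)}{\sqrt\eps}\Big)
 e^{i(S(t)+\xi(t)\cdot(x-x(t)))/\eps},
\]
and set $Q(t)=\operatorname{Hess}V(x(t))$,
\begin{align*}
 V^\eps(t,y)&=\frac1\eps\Big(V(x(t)+\sqrt\eps y)-V(x(t))
 -\sqrt\eps\,y\cdot\nabla V(x(t))\Big),\quad 0<\eps\le1,\\
 V^0(t,y)&=\tfrac12\,y\cdot Q(t)y,\qquad\qquad
 L^\eps=i\d_t+\tfrac12\Delta-V^\eps,\quad 0\le\eps\le1.
\end{align*}
Direct differentiation gives
\begin{equation}\label{eq:conj}
 \Big(i\eps\d_t+\frac{\eps^2}{2}\Delta-V\Big)\T f=\eps\,\T L^\eps f
 \quad;\quad \eps^{1+d\si/2}F(\T f)=\eps\,\T F(f).
\end{equation}
By Taylor's formula, uniformly in $t\in\R$ and $\eps\in[0,1]$,
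\begin{gather}
 |\d_y^\gamma V^\eps|\le C_\gamma\jp{y}^{\max(2-|\gamma|,0)},
 \quad\gamma\in\N^d,\label{eq:subquad}\\
 |V^\eps-V^0|\le C\sqrt\eps\,|y|^3\quad;\quad
 |\nabla(V^\eps-V^0)|\le C\sqrt\eps\,|y|^2,\label{eq:taylor}
\end{gather}
where $\jp{y}=(1+|y|^2)^{1/2}$. For $k\in\N$, we denote by $\Sigma^k$ the
space defined by the norm
\[
 \|f\|_{\Sigma^k}=\sum_{|\alpha|+|\beta|\le k}
 \|y^\alpha\d^\beta f\|_{L^2(\R^d)}.
\]

\subsection{The nonlinear case}

In view of \eqref{eq:conj}, $\psi^\eps=\T u^\eps$ solves
\eqref{eq:NLS}--\eqref{eq:data} if and only if
\begin{equation}\label{eq:ueps}
 L^\eps u^\eps=F(u^\eps)\quad;\quad u^\eps(0)=a.
\end{equation}
The \emph{envelope} $u$ is the solution for $\eps=0$, and the approximate
solution is $\varphi^\eps=\T u$. We work with the Schwartz solutions
constructed in Lemma~\ref{lem:tame}, and write $[0,T_*[$ for the maximal
interval of existence of $u$. For energy-subcritical $F$, these solutions lie
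in the uniqueness class of \cite{Ca11}, so they are the solutions considered
in \cite{CF}. The error is measured in the norm of \cite{CF},
\[
 \|f\|_{\mathcal H}=\|f\|_{L^2}
 +\Big\|\Big(\sqrt\eps\nabla-i\frac{\xi(t)}{\sqrt\eps}\Big)f\Big\|_{L^2}
 +\Big\|\frac{x-x(t)}{\sqrt\eps}f\Big\|_{L^2}.
\]
It satisfies
\begin{equation}\label{eq:H}
 \|\T f\|_{\mathcal H}=\|f\|_{L^2}+\|\nabla f\|_{L^2}+\|yf\|_{L^2}
 \le\|f\|_{\Sigma^1}.
\end{equation}
Our basic estimate involves the envelope only through the function
\[
 \Lambda(t)=\int_0^t\big(1+\|u(s)\|_{L^\infty}^{2\si}\big)\,ds.
\]

\begin{theorem}\label{theo:main}
There exists $K>0$, independent of $\eps\in\,]0,1]$, with the following
property. If $0\le T<T_*$ and $K\sqrt\eps\,e^{K\Lambda(T)}\le1$, then
$\psi^\eps$ exists on $[0,T]$, and
\[
 \|\psi^\eps(t)-\varphi^\eps(t)\|_{\mathcal H}
 \le K\sqrt\eps\,e^{K\Lambda(t)},\qquad 0\le t\le T.
\]
\end{theorem}

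Following \cite{CF}, we say that $(Exp)_k$ holds if
$\|u(t)\|_{\Sigma^k}\le Ce^{Ct}$ on $[0,T_*[$ for some $C$. The next two
results are obtained by inserting a bound for $\Lambda$ in
Theorem~\ref{theo:main}.

\begin{theorem}\label{theo:loglog}
Suppose that $(Exp)_k$ holds for some $k>d/2$. Then $T_*=\infty$, and there
are $c,C,\eps_0>0$ such that for $0<\eps\le\eps_0$,
\[
 \|\psi^\eps(t)-\varphi^\eps(t)\|_{\mathcal H}
 \le C\sqrt\eps\,\exp(\exp(Ct)),\qquad 0\le t\le c\log\log\frac1\eps.
\]
The right hand side goes to zero as $\eps\to0$, uniformly on this interval.
\end{theorem}

\begin{theorem}\label{theo:cubic}
Suppose $d=\si=1$. Then $T_*=\infty$, $(Exp)_k$ holds for every $k$, and
there are $c,C,\eps_0>0$ such that for $0<\eps\le\eps_0$,
\[
 \|\psi^\eps(t)-\varphi^\eps(t)\|_{\mathcal H}
 \le C\sqrt\eps\,e^{Ct},\qquad 0\le t\le c\log\frac1\eps.
\]
The right hand side goes to zero as $\eps\to0$, uniformly on this interval.
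\end{theorem}

In \cite[Theorem~1.12]{CF}, $\si$ is an integer, $F$ is energy-subcritical
(hence $d\le3$), and $(Exp)_4$ is assumed. That result is therefore contained
in Theorem~\ref{theo:loglog}. Theorem~\ref{theo:cubic} contains both the
$L^2$ part and the $\mathcal H$ part of \cite[Theorem~1.13]{CF}.

\smallbreak

The proofs in \cite{CF} rest on Fujiwara's parametrix \cite{Fu79,Fu80} and on
the resulting Strichartz estimates. These are applied to the error and to its
derivatives on a succession of short time intervals, with a different
bootstrap argument for each theorem. Strichartz estimates are also the tool
in the short proof of Shen and Sparber \cite{SS24}, which covers bounded
times and the $L^2$ norm (with a rotation term), and in the works of Hari
\cite{Ha13} and Carles \cite{Ca16}, which reach longer times for decaying
potentials.

Two observations allow us to avoid this machinery. First, energy estimates
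close as soon as $\|u^\eps-u\|_{L^\infty}\le1$. By interpolation, this bound
follows from the smallness of $u^\eps-u$ in $L^2$ and from rough bounds in
$H^d$ for $u^\eps$ and $u$ \emph{separately}. The latter come from a tame
estimate, which is driven by $\Lambda$ like the $L^2$ estimate. Second,
reaching the Ehrenfest time then amounts to proving $\Lambda(t)=O(t)$, a
statement about the envelope alone. For $d=\si=1$, it follows from a
\emph{linear} inequality for $\|u\|_{L^\infty}$ and from the explicit
propagator of a quadratic potential. This is the only place where dispersion
is used.

The individual tools are classical. The closest earlier arguments are the
energy estimates with an $L^\infty$ bootstrap in dimension one, used in
\cite[\S2.2]{CF} for data of subcritical size, and in \cite{CFad} for cubic
systems up to times of order $\log\log\frac1\eps$. Tame estimates combined
with a continuity argument are standard in WKB analysis, see
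\cite{CMS04,CaBook}, and the role of $\Lambda$ is that of the time integral
in the Beale--Kato--Majda criterion \cite{BKM84}. Property $(Exp)_k$ for
$d=\si=1$ is due to Carles \cite{Ca11}; here it comes as a by-product.

\subsection{Nonlinear superposition}

Let $d=1$. Consider two profiles $a_1,a_2\in\Sch(\R)$, and two classical
trajectories $(x_j(t),\xi_j(t))$ issued from distinct points of the phase
space. We attach the index $j\in\{1,2\}$ to the corresponding objects defined
above. Let $\psi^\eps$ now solve \eqref{eq:NLS} with
$\psi^\eps(0)=\varphi_1^\eps(0)+\varphi_2^\eps(0)$, and set
\[
 \|f\|_{\Sigma_\eps}=\|f\|_{L^2}+\|\eps\d_xf\|_{L^2}+\|xf\|_{L^2}.
\]

\begin{theorem}\label{theo:super}
Theorem~\ref{theo:main} holds for the error
$\|\psi^\eps-\varphi_1^\eps-\varphi_2^\eps\|_{\Sigma_\eps}$, with
$\Lambda=\Lambda_1+\Lambda_2$ and $T_*=\min(T_{*,1},T_{*,2})$. This error
satisfies the estimate of Theorem~\ref{theo:loglog} if $(Exp)_1$ holds for
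$u_1$ and $u_2$, and the estimate of Theorem~\ref{theo:cubic} if $\si=1$.
\end{theorem}

This contains \cite[Theorem~1.15]{CF}, where $(Exp)_k$ is assumed for some
$k\ge4$, the rate is $\eps^{(k-2)/(2k-2)}$, and the two trajectories must
have different energies. The last condition serves there to count the
crossings of the trajectories, and it reappears in \cite{CFad,CD25}. We
replace the counting by a Morawetz type identity for the distance between
the trajectories.

\begin{remark}
We use no result of \cite{CF}. We do not revisit the propositions of that
paper on data of subcritical size, or those on bounded times when $\si$ is
not an integer or when there are two packets in dimension two or three.
\end{remark}

\subsection{Outline of the paper}

Section~\ref{sec:energy} contains the linear energy estimate and the tame
estimate. Theorems~\ref{theo:main} and~\ref{theo:loglog} are proved in
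Section~\ref{sec:main}, and Theorem~\ref{theo:cubic} in
Section~\ref{sec:cubic}. Section~\ref{sec:super}, on which nothing else
depends, treats two wave packets.

\begin{notation}
The constants $C$, and those implicit in $\lesssim$, never depend on $\eps$
or on time. The letter $E$ stands for a function of the form
$Ce^{C\Lambda(t)}$, which may change at each occurrence. Since $\Lambda$ is
increasing and $\Lambda(t)\ge t$, we have $E+E\le E$, $E\cdot E\le E$,
$e^{Ct}\le E$ and $\int_0^tE\le E$.
\end{notation}

\section{Energy estimates}\label{sec:energy}

We need three standard inequalities:
\begin{align}
 \|fg\|_{H^k}&\lesssim\|f\|_{L^\infty}\|g\|_{H^k}
 +\|g\|_{L^\infty}\|f\|_{H^k},\label{eq:moser}\\
 \|f\|_{L^\infty}^2&\lesssim\|f\|_{L^2}\|f\|_{H^d},\label{eq:GN}\\
 \|f\|_{\Sigma^k}&\lesssim\|f\|_{H^k}+\|\jp{y}^kf\|_{L^2}.\label{eq:equiv}
\end{align}
The first two are the inequalities of Moser and Gagliardo--Nirenberg, see
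\cite[Appendix~A]{Tao}. For the third, let
$N_j=\sum_{|\beta|\le j}\|\jp{y}^{k-j}\d^\beta f\|_{L^2}$. Integration by
parts and the Cauchy--Schwarz inequality give $N_j^2\lesssim N_{j-1}N_{j+1}$
for $0<j<k$, whence $N_j\lesssim N_0+N_k$.

\subsection{The linear equation}

\begin{lemma}\label{lem:lin}
Let $\eps\in[0,1]$. The equation $L^\eps f=0$ has a propagator $U^\eps(t,s)$,
which is unitary on $L^2$ and strongly continuous on each $\Sigma^k$, with
norm at most $e^{C_k|t-s|}$. If $f\in C^1([0,T];\Sch)$ satisfies
$\|L^\eps f\|_{\Sigma^k}\le b\|f\|_{\Sigma^k}+g$ for some continuous
functions $b(t),g(t)\ge0$, then
\begin{equation}\label{eq:gronwall}
 \|f(t)\|_{\Sigma^k}\le\Big(\|f(0)\|_{\Sigma^k}+\int_0^tg\Big)
 \exp\Big(C_kt+\int_0^tb\Big).
\end{equation}
\end{lemma}

\begin{proof}
For $|\alpha|+|\beta|\le k$, the commutator
\[
 [L^\eps,y^\alpha\d^\beta]=\tfrac12[\Delta,y^\alpha]\d^\beta
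 +y^\alpha[\d^\beta,V^\eps]
\]
maps $\Sigma^k$ to $L^2$, uniformly in $t$ and $\eps$. Indeed, each term
loses a power of $y$ and gains at most one derivative, or, by
\eqref{eq:subquad}, loses a derivative and gains at most one power of
$\jp{y}$. Since $V^\eps$ is real, the $L^2$ energy inequality for the
functions $y^\alpha\d^\beta f$ gives
\[
 \|f(t)\|_{\Sigma^k}\le\|f(s)\|_{\Sigma^k}
 +\Big|\int_s^t\big(C_k\|f\|_{\Sigma^k}+\|L^\eps f\|_{\Sigma^k}\big)\Big|.
\]
Both estimates of the lemma follow from Gronwall's lemma.

The existence of $U^\eps$ is well known, and also follows from these
estimates. Let $V_R=\chi(y/R)V^\eps$, with $\chi\in C_c^\infty(\R^d;\R)$
equal to $1$ on the unit ball. This potential satisfies \eqref{eq:subquad}
uniformly in $R\ge1$. It is a bounded perturbation of the free equation on
each $\Sigma^k$, so a Schwartz datum gives rise to a solution $f_R$, bounded
in each $\Sigma^k$ uniformly in $R$ and locally uniformly in time. For
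$R'\ge R$ we have
$\|(V_R-V_{R'})f\|_{\Sigma^k}\lesssim R^{-1}\|f\|_{\Sigma^{k+3}}$. Hence the
estimate for $f_R-f_{R'}$ shows that $f_R$ converges in each $\Sigma^k$,
locally uniformly in time. We extend $U^\eps$ by density.
\end{proof}

\subsection{The nonlinear equation}

\begin{lemma}\label{lem:tame}
Let $\eps\in[0,1]$ and $f(0)\in\Sch$. The equation $L^\eps f=F(f)$ has a
unique maximal solution $f\in C^1([0,T_{\max}[;\Sch)$. Its $L^2$ norm is
constant, and for all $k\in\N$,
\begin{equation}\label{eq:tame}
 \|f(t)\|_{\Sigma^k}\le\|f(0)\|_{\Sigma^k}
 \exp\Big(C_k\int_0^t\big(1+\|f(s)\|_{L^\infty}^{2\si}\big)ds\Big).
\end{equation}
If $T_{\max}<\infty$, then
$\int_0^{T_{\max}}\|f(s)\|_{L^\infty}^{2\si}ds=\infty$.
\end{lemma}

\begin{proof}
By \eqref{eq:equiv}, the inequality \eqref{eq:moser} remains true with
$\Sigma^k$ in place of $H^k$. Since $F$ is a monomial in $(z,\bar z)$, we
infer that
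\[
 \|F(f)\|_{\Sigma^k}\lesssim\|f\|_{L^\infty}^{2\si}\|f\|_{\Sigma^k},
\]
and that $F$ is Lipschitz on bounded subsets of $\Sigma^k$ when $k>d/2$. For
such $k$, Picard iteration in Duhamel's formula gives a unique solution in
$\Sigma^k$, which continues as long as its norm stays bounded. Duhamel's
formula and Gronwall's lemma yield \eqref{eq:tame}. So the solution continues
exactly as long as the integral in \eqref{eq:tame} is finite, and $T_{\max}$
does not depend on $k$. The equation then shows that $f$ is $C^1$ with values
in $\Sch$. The $L^2$ norm is conserved because
$V^\eps+\lambda|f|^{2\si}$ is real.
\end{proof}

\section{The general case: proof of Theorems~\ref{theo:main}
and~\ref{theo:loglog}}\label{sec:main}

We first compare an exact solution with an approximate one.

\begin{lemma}\label{lem:stab}
Let $f,v\in C^1([0,T];\Sch)$ satisfy
\[
 L^\eps f=F(f)\quad;\quad L^\eps v=F(v)+r\quad;\quad f(0)=v(0).
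\]
Set $w=f-v$ and $m(t)=1+\|v(t)\|_{L^\infty}^{2\si}$. If
$\|w\|_{L^\infty}\le1$ on $[0,T]$, then on this interval
\begin{align}
 \|w(t)\|_{L^2}&\le e^{C\int_0^tm}\int_0^t\|r\|_{L^2},\label{eq:stab0}\\
 \|w(t)\|_{\Sigma^1}&\lesssim e^{C\int_0^tm}\int_0^t
 \big(\|r\|_{\Sigma^1}+m\|\nabla v\|_{L^\infty}\|w\|_{L^2}\big).
 \label{eq:stab1}
\end{align}
\end{lemma}

\begin{proof}
We have $L^\eps w=N-r$, where $N=F(v+w)-F(v)$ and
\[
 \nabla N=DF(v+w)\nabla w+\big(DF(v+w)-DF(v)\big)\nabla v.
\]
On the disc of radius $1+\|v\|_{L^\infty}$, the real differentials $DF$ and
$D^2F$ are bounded by $Cm$. Therefore
\[
 |N|\lesssim m|w|\quad;\quad
 |\nabla N|\lesssim m|\nabla w|+m|\nabla v|\,|w|.
\]
Apply \eqref{eq:gronwall} with $b=Cm$, for $k=0$ and for $k=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
By Lemma~\ref{lem:tame} with $\eps=0$, $\|u\|_{\Sigma^k}\le E$ for each $k$.
By Sobolev embedding, $\|u\|_{L^\infty}+\|\nabla u\|_{L^\infty}\le E$.
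Moreover, in view of \eqref{eq:taylor},
\begin{equation}\label{eq:residual}
 L^\eps u=F(u)+r,\qquad r=(V^0-V^\eps)u,\qquad
 \|r\|_{\Sigma^1}\lesssim\sqrt\eps\,\|u\|_{\Sigma^4}\le\sqrt\eps\,E.
\end{equation}

Set $w=u^\eps-u$. Call $\tau\in[0,T_*[$ \emph{good} if $u^\eps$ exists on
$[0,\tau]$ and $\|w\|_{L^\infty}\le1$ there. Let $\tau$ be good. On
$[0,\tau]$, Lemma~\ref{lem:stab} gives successively
\[
 \|w\|_{L^2}\le\sqrt\eps\,E\quad;\quad\|w\|_{\Sigma^1}\le\sqrt\eps\,E.
\]
Since $\|u^\eps\|_{L^\infty}^{2\si}\lesssim1+\|u\|_{L^\infty}^{2\si}$, the
tame estimate \eqref{eq:tame} gives $\|u^\eps\|_{H^d}\le E$. Thus, by
\eqref{eq:GN},
\[
 \|w\|_{L^\infty}^2\lesssim\|w\|_{L^2}
 \big(\|u^\eps\|_{H^d}+\|u\|_{H^d}\big)\le\sqrt\eps\,E.
\]
We have found $K$, independent of $\eps$ and $\tau$, such that
\begin{equation}\label{eq:closed}
 \|w(t)\|_{\Sigma^1}+2\|w(t)\|_{L^\infty}^2
 \le K\sqrt\eps\,e^{K\Lambda(t)},\qquad 0\le t\le\tau.
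\end{equation}

Now suppose $K\sqrt\eps\,e^{K\Lambda(T)}\le1$. The good times in $[0,T]$ form
an interval containing $0$. This interval is closed, by the last assertion of
Lemma~\ref{lem:tame} and by continuity. It is open in $[0,T]$, because
\eqref{eq:closed} gives $\|w(\tau)\|_{L^\infty}^2\le1/2$. So $T$ is good, and
the theorem follows from \eqref{eq:closed} and \eqref{eq:H}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:loglog}]
By Sobolev embedding, $\|u(t)\|_{L^\infty}\lesssim e^{Ct}$. Hence
$T_*=\infty$ by Lemma~\ref{lem:tame}, and
$K\Lambda(t)\le Ae^{Bt}\le A^2+e^{2Bt}$ for some $A,B>0$. For
$t\le\frac1{4B}\log\log\frac1\eps$, we obtain
\[
 K\sqrt\eps\,e^{K\Lambda(t)}\lesssim\sqrt\eps\,\exp(\exp(2Bt))
 \le\sqrt\eps\,\exp\Big(\sqrt{\log\tfrac1\eps}\Big).
\]
The last quantity goes to zero, so Theorem~\ref{theo:main} applies for small
$\eps$.
\end{proof}

\section{The one-dimensional cubic case: Ehrenfest time}\label{sec:cubic}

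The next lemma plays the part of the $L^8_tL^4_y$ bound of
\cite[Lemma~5.1]{CF}. Like that bound, it rests on the conservation of mass,
an idea which goes back to Tsutsumi \cite{Ts87}. We use the lens transform
(see \cite[\S4]{Ca11}) and the $TT^*$ argument (see \cite{GV92}), both in
their simplest form.

\begin{lemma}\label{lem:cubic}
If $d=\si=1$, then $T_*=\infty$ and $\Lambda(t)\lesssim1+t$.
\end{lemma}

\begin{proof}
Write $U=U^0$, and fix $\delta>0$ such that
\[
 \delta^2\|V''\|_{L^\infty}\le\tfrac12\quad;\quad
 8\sqrt\delta\,|\lambda|\,\|a\|_{L^2}^2\le1.
\]
For given $s$, let $\nu$ solve $\ddot\nu+Q\nu=0$ with $\nu(s)=1$,
$\dot\nu(s)=0$. On $[s-\delta,s+\delta]$ we have
$\sup|\nu-1|\le\frac14\sup|\nu|$, so $\frac23\le\nu\le\frac43$. On this
interval, one checks by differentiation that
\[
 U(t,s)f(y)=\frac{e^{i\dot\nu(t)y^2/(2\nu(t))}}{\sqrt{\nu(t)}}
 \big(e^{i\theta(t)\d_y^2/2}f\big)\Big(\frac{y}{\nu(t)}\Big),
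 \qquad\theta(t)=\int_s^t\nu^{-2}.
\]
The kernel of $e^{i\theta\d_y^2/2}$ has modulus $|2\pi\theta|^{-1/2}$, and
$2\pi\nu|\theta|\ge|t-s|$. Hence
\begin{equation}\label{eq:disp}
 \|U(t,s)f\|_{L^\infty}\le|t-s|^{-1/2}\|f\|_{L^1},\qquad0<|t-s|\le\delta.
\end{equation}

Let $J=[s,s']\subset[0,T_*[$ have length at most $\delta$. By Young's
inequality, the kernel $|t-t'|^{-1/2}$ defines an operator of norm at most
$4\sqrt\delta$ on $L^2(J)$. So \eqref{eq:disp} gives, for $g\in C(J;\Sch)$,
\[
 \Big\|\int_JU(s,t)g(t)\,dt\Big\|_{L^2}^2
 =\iint_{J\times J}\big(U(t',t)g(t),g(t')\big)_{L^2}\,dt\,dt'
 \le4\sqrt\delta\,\|g\|_{L^2(J;L^1)}^2.
\]
By duality, $\|U(\cdot,s)f\|_{L^2(J;L^\infty)}\le2\delta^{1/4}\|f\|_{L^2}$.

Conservation of mass gives
$\|F(u)\|_{L^1}\le|\lambda|\,\|a\|_{L^2}^2\|u\|_{L^\infty}$. Duhamel's
formula and \eqref{eq:disp} then yield the linear inequality
\[
 \|u(t)\|_{L^\infty}\le\|U(t,s)u(s)\|_{L^\infty}
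 +|\lambda|\,\|a\|_{L^2}^2\int_s^t\frac{\|u(t')\|_{L^\infty}}{\sqrt{t-t'}}\,dt',
 \qquad t\in J.
\]
Taking the norm in $L^2(J)$, we get
\[
 \|u\|_{L^2(J;L^\infty)}\le2\delta^{1/4}\|a\|_{L^2}
 +\tfrac12\|u\|_{L^2(J;L^\infty)}.
\]
Thus $\int_J\|u\|_{L^\infty}^2\le16\sqrt\delta\,\|a\|_{L^2}^2$. Summing over
consecutive intervals, we find $\Lambda(t)\lesssim1+t$ on $[0,T_*[$, and
$T_*=\infty$ by Lemma~\ref{lem:tame}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:cubic}]
Lemma~\ref{lem:cubic} and \eqref{eq:tame} give $(Exp)_k$ for all $k$. Let
$B$ be such that $K\Lambda(t)\le B(1+t)$. For
$t\le\frac1{4B}\log\frac1\eps$, we have
$K\sqrt\eps\,e^{K\Lambda(t)}\lesssim\sqrt\eps\,e^{Bt}\le\eps^{1/4}$, so
Theorem~\ref{theo:main} applies for small $\eps$.
\end{proof}

\section{Two wave packets: nonlinear superposition}\label{sec:super}

Here $d=1$ and $\Lambda=\Lambda_1+\Lambda_2$. We write
$\eta(t)=(x_2(t)-x_1(t))/\sqrt\eps$ for the relative position of the packets,
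in units of their width.

\subsection{Crossing of the trajectories}

\begin{lemma}\label{lem:cross}
For $t\ge0$,
\[
 \sqrt\eps\,\big(|\eta(t)|+|\dot\eta(t)|\big)\lesssim e^{Ct}\quad;\quad
 \int_0^t\jp{\eta(s)}^{-3}ds\lesssim\sqrt\eps\,e^{Ct}.
\]
\end{lemma}

\begin{proof}
Let $M=\|V''\|_{L^\infty}$ and $h=\eta^2+\dot\eta^2$. Since
$|\ddot\eta|\le M|\eta|$, we have $|\dot h|\le(1+M)h$. The number $\eps h(0)$
is positive and independent of $\eps$, so
\[
 e^{-(1+M)t}\lesssim\eps h(t)\lesssim e^{(1+M)t}.
\]
This proves the first bound. Next,
\[
 \frac{d}{dt}\Big(\frac{\eta\dot\eta}{\jp{\eta}}\Big)
 =\frac{\dot\eta^2}{\jp{\eta}^3}+\frac{\eta\ddot\eta}{\jp{\eta}}
 \ge\frac{h}{\jp{\eta}^3}-(1+M)|\eta|.
\]
Integrating and using the first bound, we get
$\int_0^th\jp{\eta}^{-3}\lesssim\eps^{-1/2}e^{Ct}$. The lower bound for $h$
gives the result.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:super}}

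We work in the frame of the first packet, as is done for $V=0$ in a remark of
\cite{Ca16}. Write $\psi^\eps=\T_1f$, so that $L_1^\eps f=F(f)$. The operator
$G=\T_1^{-1}\T_2$ has the form
\[
 Gg(y)=e^{i\omega(t)+i\dot\eta(t)y}g(y-\eta(t)),\qquad\omega(t)\in\R.
\]
It is unitary on $L^2$ and commutes with $F$. We have $L_1^\eps G=GL_2^\eps$
by \eqref{eq:conj}, and
$\sqrt\eps\,\|Gg\|_{\Sigma^1}\le E\|g\|_{\Sigma^1}$ by
Lemma~\ref{lem:cross}. Set $v_1=u_1$, $v_2=Gu_2$ and $v=v_1+v_2$. Then
$v(0)=f(0)$ and $L_1^\eps v=F(v)+r$, where
\[
 r=r_1+Gr_2-I,\qquad I=F(v_1+v_2)-F(v_1)-F(v_2),
\]
and $\|r_j\|_{\Sigma^1}\le\sqrt\eps\,E$ as in \eqref{eq:residual}.

By \eqref{eq:tame}, Sobolev embedding and Lemma~\ref{lem:cross},
\[
 |v_1|+|\d_yv_1|\le E\jp{y}^{-5}\quad;\quad
 |v_2|+\sqrt\eps\,|\d_yv_2|\le E\jp{y-\eta}^{-3}.
\]
Each monomial in $I$ contains a factor $v_1$ or $\bar v_1$, and a factor
$v_2$ or $\bar v_2$. Since $\jp{\eta}\le2\jp{y}\jp{y-\eta}$, we infer
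\[
 \jp{y}|I|+\sqrt\eps\,|\d_yI|\le E\jp{y}^{-4}\jp{y-\eta}^{-3}
 \le E\jp{y}^{-1}\jp{\eta}^{-3}.
\]
As $\jp{y}^{-1}\in L^2(\R)$, Lemma~\ref{lem:cross} gives
\[
 \int_0^t\big(\|r\|_{L^2}+\sqrt\eps\,\|r\|_{\Sigma^1}\big)\le\sqrt\eps\,E.
\]

Let $w=f-v$, and consider an interval $[0,\tau]$ on which $f$ exists and
$\|w\|_{L^\infty}\le1$. We apply Lemma~\ref{lem:stab}, noting that
$\int_0^tm\lesssim\Lambda$, $m\le E$ and
$\sqrt\eps\,\|\d_yv\|_{L^\infty}\le E$. It gives successively
\[
 \|w\|_{L^2}\le\sqrt\eps\,E\quad;\quad\|w\|_{\Sigma^1}\le E.
\]
We have $\eps\d_x\T_1w=\T_1(i\xi_1+\sqrt\eps\,\d_y)w$ and
$x\T_1w=\T_1(x_1+\sqrt\eps\,y)w$, where $|x_1|+|\xi_1|\le E$. Together with
\eqref{eq:GN} for $d=1$, this yields
\[
 \|\T_1w\|_{\Sigma_\eps}+2\|w\|_{L^\infty}^2
 \le E\|w\|_{L^2}+\sqrt\eps\,\|w\|_{\Sigma^1}
 +C\|w\|_{L^2}\|w\|_{\Sigma^1}\le\sqrt\eps\,E.
\]
Since $\T_1w=\psi^\eps-\varphi_1^\eps-\varphi_2^\eps$, this is the analogue
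of \eqref{eq:closed}, and the continuity argument which follows
\eqref{eq:closed} proves the first assertion of Theorem~\ref{theo:super}.
Finally, $\Lambda(t)\lesssim e^{Ct}$ if both envelopes satisfy $(Exp)_1$, and
$\Lambda(t)\lesssim1+t$ if $\si=1$, by Lemma~\ref{lem:cubic}. The other two
assertions follow exactly as in the proofs of Theorems~\ref{theo:loglog}
and~\ref{theo:cubic}.\qed

\end{document}
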